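# One-Loop Short Distance Analysis of $\bar B\to D^{(*)0}e^+e^-$

Claude

*Autonomous unpublished manuscript*

**Abstract.** At large lepton-pair mass the amplitude for $\bar B^0\to D^{(*)0}e^+e^-$ reduces to matrix elements of local four-quark operators of heavy quark effective theory (HQET). Their coefficients have been known only to leading logarithmic accuracy. We compute them at one loop for arbitrary recoil and arbitrary $m_c/m_b$. The result is given by finite parameter integrals, which we evaluate in closed form at zero recoil. We also show that each color structure has four real form factors, where one had been found before. At zero recoil these reduce to the bag parameters of the $B^+$–$B^0$ lifetime difference, so vacuum saturation is not needed. At that point the one-loop term dominates: the coefficient of the factorizable matrix element changes from $0.01$–$0.03$ to about $0.16-0.15i$.

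## I. Introduction

Evans, Grinstein and Nolte (EGN) showed that the $W$-exchange decays $\bar B\to D^{(*)0}e^+e^-$ admit a local operator expansion when the squared pair mass $q^2$ is of the order of the squared heavy quark masses [1,2]. They found the tree-level coefficients and summed the leading logarithms. They expressed the rates through two functions, $\beta$ and $\beta_8$, and estimated these by vacuum saturation.

LHCb has since set the limit ${\rm Br}(B^0\to\bar D^0\mu^+\mu^-)<5.1\times10^{-8}$ [3]. It compares this with the EGN value of about $3\times10^{-9}$ and with a much larger perturbative-QCD estimate [4]. We know of no extension of the operator analysis beyond Ref. [1].

Leading order is a poor approximation here. The color singlet operator has a Wilson coefficient $c\approx0.1$, and the octet has $c_8\approx2.2$. One hard gluon turns the octet into a singlet, so the $O(\alpha_s c_8)$ term competes with the whole tree amplitude, as it does in color-suppressed hadronic decays [5]. Without this term the prediction also depends on the scheme in which $c$ is defined. EGN list the one-loop matching as missing.

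In this paper we obtain three results.

1. We give the complete one-loop matching, for both color structures and all spin structures, throughout the region of hard $q^2$.
2. We give the general form of the matrix elements, which corrects the symmetry relation of Ref. [1].
3. We give the zero-recoil amplitude in closed form and normalize it by lifetime matrix elements.

The closest loop calculation is that of $B\to\gamma^*\ell\nu$ with a hard photon [6]. It concerns a single heavy-light current, and so has no gluon exchange between the two currents. Normalization at zero recoil was proposed for $B^+\to D^{*+}e^+e^-$ in Refs. [2,7]. There it relies on $B$–$\bar B$ mixing and on the assumption that an octet matrix element vanishes. The relation used here needs no such assumption.

As in Ref. [1], we work at leading power in $\Lambda_{\rm QCD}/m_{b,c}$ and $\Lambda_{\rm QCD}m_{b,c}/q^2$, and we assume quark-hadron duality at timelike $q^2$. We do not treat decays to charmonium.

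Section II sets up the expansion and Sec. III classifies the matrix elements. Section IV contains the one-loop calculation. In Sec. V we give the rates and evaluate the zero-recoil amplitude. We conclude in Sec. VI.

## II. Operator Expansion

The effective Hamiltonian is
$$
{\cal H}=\frac{4G_F}{\sqrt2}V_{cb}V_{ud}^*\,(c\,{\cal O}+c_8{\cal O}_8),\qquad
{\cal O}=\bar d\gamma^\nu P_-b\;\bar c\gamma_\nu P_-u .
$$
Here $P_\pm=(1\pm\gamma_5)/2$, and ${\cal O}_8$ has a color generator $T^a$ in each current.

We write $\hat a=\gamma\cdot a$ and $S_m(l)=1/(\hat l-m)$. The heavy quarks have momenta $p=m_bv$ and $p'=m_cv'$, with $w=v\cdot v'$ and $q=p-p'$. The light quarks are massless and, at leading power, carry no momentum. The photon polarization $e$ satisfies $e\cdot q=0$.

The leading HQET operators are
$$
\tilde{\cal O}[\Gamma_c\otimes\Gamma_b]=\bar h^{(c)}_{v'}\Gamma_cu\;\,\bar d\,\Gamma_bh^{(b)}_v
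$$
and their octet partners. Up to an overall phase, the expansion reads
$$
\int d^4x\,e^{iq\cdot x}\,{\rm T}\big[e\cdot j_{\rm em}(x)\,(c{\cal O}+c_8{\cal O}_8)(0)\big]=\tilde{\cal O}[{\cal C}]+\tilde{\cal O}_8[{\cal C}_8]+\dots \tag{1}
$$
At tree level ${\cal C}=c\,{\cal T}$ and ${\cal C}_8=c_8{\cal T}$, where [1]
$$
\begin{aligned}
{\cal T}={}&\big[Q_c\,\hat eS_{m_c}(p)\gamma^\nu P_--Q_u\,\gamma^\nu P_-S_0(q)\hat e\big]\otimes\gamma_\nu P_-\\
&+\gamma^\nu P_-\otimes\big[Q_b\,\gamma_\nu P_-S_{m_b}(p')\hat e+Q_d\,\hat eS_0(q)\gamma_\nu P_-\big].
\end{aligned}\tag{2}
$$

The graphs come in *mirror* pairs. The mirror image is obtained by exchanging $b\leftrightarrow c$, $d\leftrightarrow u$ and $p\leftrightarrow p'$, and reading each fermion line backwards. The vertex $\gamma^\nu P_-$ and the sign of $i0$ are unchanged.

## III. Spin Symmetry

### A. Arbitrary recoil

Represent the mesons by $H_v=\frac12(1+\hat v)(\hat\varepsilon-\gamma_5)$, keeping $\hat\varepsilon$ for a vector and $\gamma_5$ for a pseudoscalar. Heavy quark spin symmetry makes the matrix element of $\tilde{\cal O}$ bilinear in $\Gamma_bH_v$ and $\bar H_{v'}\Gamma_c$.

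The light fields are left-handed to all orders in the matching, so $\Gamma_b=P_+\Gamma_b$ and $\Gamma_c=\Gamma_cP_-$. In addition $H_v\hat v=-H_v$. Hence $\Gamma_bH_v$ has four independent entries, and these are equivalent to the four traces ${\rm Tr}[\gamma^\alpha\Gamma_bH_v]$. The same holds on the charm side. The most general matrix element is therefore
$$
\langle D^{(*)}|\tilde{\cal O}|\bar B\rangle=\tfrac14\sqrt{M_BM_{D^{(*)}}}\;\Xi_{\alpha\beta}\,{\rm Tr}[\gamma^\alpha\Gamma_bH_v]\,{\rm Tr}[\bar H_{v'}\Gamma_c\gamma^\beta]. \tag{3}
$$
Taking two pseudoscalars identifies the tensor:
$$
\sqrt{M_BM_D}\;\Xi^{\alpha\beta}=\langle D|\bar d\gamma^\alpha(1-\gamma_5)h^{(b)}_v\;\bar h^{(c)}_{v'}\gamma^\beta(1-\gamma_5)u|\bar B\rangle .
$$

Lorentz covariance allows six terms:
$$
\Xi^{\alpha\beta}=\beta_1v^\alpha v'^\beta+\beta_2g^{\alpha\beta}+\beta_3v'^\alpha v^\beta+\beta_4(v^\alpha v^\beta+v'^\alpha v'^\beta) \tag{4}
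$$
together with $\beta_5(v^\alpha v^\beta-v'^\alpha v'^\beta)$ and $i\beta_6\varepsilon^{\alpha\beta\rho\sigma}v_\rho v'_\sigma$. Time reversal makes all six functions of $w$ real. Hermitian conjugation, followed by the HQET flavor symmetry $b\leftrightarrow c$ and the isospin symmetry $u\leftrightarrow d$, gives
$$
\Xi^{\alpha\beta}(v,v')^*=\Xi^{\beta\alpha}(v',v).
$$
This makes $\beta_5$ and $\beta_6$ imaginary, so they vanish. The argument is the one that excludes second-class form factors in beta decay [8]. Equation (4) is thus the general form, and the octet has four functions of its own.

Reference [1] keeps only $\beta_1$. Its derivation omits contractions that involve $v$ and $v'$. It also lets the meson matrices transform linearly under an axial symmetry that the QCD vacuum does not respect.

### B. Zero recoil

At $v=v'$ two terms remain:
$$
\Xi^{\alpha\beta}=F^2\big[\xi_0v^\alpha v^\beta+\xi_1(v^\alpha v^\beta-g^{\alpha\beta})\big],
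$$
where $F\simeq f_B\sqrt{M_B}$ is the HQET decay constant.

Heavy flavor symmetry now replaces the $D^0$ by a $B^-$. The operator is the isospin-changing member of an isotriplet. By the Wigner-Eckart theorem its matrix element equals the forward $\bar B^0$ matrix element of
$$
\bar h\Gamma_cd\;\bar d\Gamma_bh-\bar h\Gamma_cu\;\bar u\Gamma_bh .
$$
This is the combination that determines $\tau(B^+)/\tau(B^0)$.

The lifetime bag parameters $\tilde B_1$ and $\tilde B_2$ are defined by the structures $\gamma^\nu(1-\gamma_5)\otimes\gamma_\nu(1-\gamma_5)$ and $(1-\gamma_5)\otimes(1+\gamma_5)$ [9,10]. These give $\Xi^\alpha{}_\alpha=F^2\tilde B_1$ and $v_\alpha v_\beta\Xi^{\alpha\beta}=F^2\tilde B_2$. The octet parameters $\tilde\epsilon_{1,2}$ are defined in the same way. Therefore
$$
\xi_0=\tilde B_2,\qquad \xi_1=\tfrac13(\tilde B_2-\tilde B_1),\qquad
\xi_{0,8}=\tilde\epsilon_2,\qquad \xi_{1,8}=\tfrac13(\tilde\epsilon_2-\tilde\epsilon_1). \tag{5}
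$$

The relation of Ref. [1] would force $\tilde\epsilon_1=\tilde\epsilon_2$. The sum rules for these two parameters differ in both their perturbative and their condensate terms [9,10]. The difference is small, but we will find that it enters with a large coefficient.

## IV. QCD Corrections

### A. Reduction to quark pairs

We use $4-2\epsilon$ dimensions, an anticommuting $\gamma_5$, Feynman gauge, $\overline{\rm MS}$ subtraction and pole masses. The coefficients $c$ and $c_8$ are those of the standard NDR scheme [11], in which
$$
\begin{aligned}
\gamma^\nu\gamma^\alpha\gamma^\beta P_-\otimes\gamma_\beta\gamma_\alpha\gamma_\nu P_-&\to(4-8\epsilon)\,\gamma^\nu P_-\otimes\gamma_\nu P_-,\\
\gamma^\nu\gamma^\alpha\gamma^\beta P_-\otimes\gamma_\nu\gamma_\alpha\gamma_\beta P_-&\to(16-4\epsilon)\,\gamma^\nu P_-\otimes\gamma_\nu P_- .
\end{aligned}\tag{6}
$$
In HQET we take
$$
\Gamma_c\gamma^\alpha\gamma^\beta\otimes\gamma_\beta\gamma_\alpha\Gamma_b\to(4-8\epsilon)\,\Gamma_c\otimes\Gamma_b. \tag{7}
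$$
This is the choice $a_1=a_2=-8$ used for the bag parameters in Ref. [9].

With zero residual momenta the HQET loops are scaleless. The coefficients are then the QCD amplitudes with their ultraviolet and infrared poles subtracted. There are no penguin contractions, because the four flavors are distinct.

A gluon joining legs $i$ and $j$ carries the color factor $K_{ij}=-{\bf T}_i\cdot{\bf T}_j$. A gluon with both ends on leg $i$ carries $C_F=\sum_{j\ne i}K_{ij}$, so that graph can be shared among the three pairs containing $i$. The one-loop amplitude becomes
$$
\frac{\alpha_s}{4\pi}\sum_{i<j}K_{ij}X_{ij},
$$
where $X_{ij}$ is an abelian amplitude in which the gluon couples only to legs $i$ and $j$.

Color conservation leaves three distinct matrices. Acting on the column $(c,c_8)$, they are
$$
K_{bd}=K_{cu}=\begin{pmatrix}\frac43&0\\0&-\frac16\end{pmatrix},\quad
K_{bc}=K_{du}=\begin{pmatrix}0&\frac29\\1&\frac76\end{pmatrix},\quad
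K_{bu}=K_{cd}=\begin{pmatrix}0&-\frac29\\-1&\frac13\end{pmatrix}.
$$
Define $X_s=X_{bd}+X_{cu}$, $X_t=X_{bc}+X_{du}$ and $X_u=X_{bu}+X_{cd}$. Then
$$
\boxed{\begin{aligned}
{\cal C}&=c\,{\cal T}+\frac{\alpha_s}{4\pi}\Big[\tfrac43c\,X_s+\tfrac29c_8(X_t-X_u)\Big],\\
{\cal C}_8&=c_8{\cal T}+\frac{\alpha_s}{4\pi}\Big[c\,(X_t-X_u)+c_8\big(-\tfrac16X_s+\tfrac76X_t+\tfrac13X_u\big)\Big].
\end{aligned}}\tag{8}
$$

A Fierz rearrangement puts each pair on a single fermion line. The pairs in $X_s$ and $X_t$ become vector currents. The pairs in $X_u$ become scalar currents, such as $\overline{u^C}P_-b$, where $u^C$ has charge $-Q_u$.

Fierz identities hold only in four dimensions, so the poles must be removed first. They are of three kinds:

- Ultraviolet poles at the weak vertex multiply either a one-line contraction or one of the structures (6).
- Infrared poles of a pair containing a heavy quark are numbers times the tree amplitude.
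- The infrared pole of the pair $du$ multiplies the structure (7).

Subtracting these poles leaves known constants, which we keep below. Everything else is finite and can be rearranged freely.

Each $X_{ij}$ therefore has two parts:
$$
X_{ij}=J_{ij}\otimes(\text{tree emission from the other pair})+(Q_iR_i+Q_jR_j)\otimes(\text{bare vertex of the other pair}). \tag{9}
$$
Here $J_{ij}$ is the one-loop vertex of the pair without the photon. $R_i$ is its one-loop amplitude with the photon on leg $i$.

### B. The pair amplitudes

It suffices to treat the pairs $bd$, $bu$, $bc$ and $du$, with the photon on $b$ or on the outgoing light line. The rest are mirror images. Set $m=m_b$ and $M=m_c$. The formulas hold for either ordering of the masses.

The vertex $\Gamma$ is $\gamma^\nu$ or $1$, with the chiral projector absorbed into the massless spinor. For the pair $bc$ it is $\gamma^\nu P_-$. All amplitudes stand between on-shell spinors.

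We normalize the loop integral by $\int_k(k^2-\Delta)^{-2}=1/\epsilon-\ln(\Delta/\mu^2)$. Every $\Delta$ carries $-i0$, and
$$
\langle\cdots\rangle=\int_0^1dx\int_0^{1-x}dy\,(\cdots).
$$

Consider a triangle whose quark numerators, after the shift of the loop momentum, are $\hat k+A'$ and $\hat k+A$. Its subtracted value is
$$
V(A',\Gamma,A;\Delta)=\kappa\,\Gamma-\Big\langle\frac n2\,\Gamma\ln\frac\Delta{\mu^2}+\frac{\gamma^\alpha A'\Gamma A\gamma_\alpha}{\Delta}\Big\rangle . \tag{10}
$$
By Eq. (6), $(n,\kappa)=(4,-2)$ for a vector vertex and $(16,-1)$ for the scalar vertex. Each external heavy quark contributes $Z_m=3\ln(m/\mu)-2$ times the tree amplitude.

A box has three quark numerators $\hat k+A_i$ and is ultraviolet finite. Integrating over $k$ gives $N/\Delta^2-N'/2\Delta$, where
$$
\begin{aligned}
N&=\gamma^\alpha A_3\Gamma_2A_2\Gamma_1A_1\gamma_\alpha,\\
N'&=\gamma^\alpha\big[\gamma^\beta\Gamma_2\gamma_\beta\Gamma_1A_1+\gamma^\beta\Gamma_2A_2\Gamma_1\gamma_\beta+A_3\Gamma_2\gamma^\beta\Gamma_1\gamma_\beta\big]\gamma_\alpha .
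\end{aligned}
$$
In all cases $A_1=\hat p-\hat\ell+m$, where $\ell$ is the shift.

**Heavy-light pair.** Without the photon, Eq. (10) gives the known vector matching [12] and its scalar counterpart:
$$
J_V=\Big(3\ln\frac m\mu-4\Big)\gamma^\nu+2v^\nu,\qquad J_S=5-3\ln\frac m\mu . \tag{11}
$$

With the photon, the light propagator next to the external leg has the same denominator $k^2$ as the gluon. The box then needs only two parameters.

Let $t$ be the tree amplitude. The only infrared divergence comes from $x\to0$ with $y\sim x^2$. There $N\to-2xm^2d_0\,t$ and $\Delta\to x^2m^2-yd_0$, where $d_0$ is the denominator of the tree propagator. The $y$ integral gives $2t/x$, and in dimensional regularization
$$
2t\int_0^1dx\,x^{-1-2\epsilon}(\mu/m)^{2\epsilon}=t\big[-1/\epsilon+2\ln(m/\mu)\big].
$$
The subtracted box is thus
$$
{\cal B}=2t\ln\frac m\mu+\int_0^1dx\bigg[\int_0^{1-x}\!dy\,(1-x-y)\Big(\frac N{\Delta^2}-\frac{N'}{2\Delta}\Big)-\frac{2t}x\bigg]. \tag{12}
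$$

For emission from the light quark the tree amplitude is $t=\hat eS_0(q)\Gamma$, and
$$
\ell=xp+yq,\quad\Delta=\ell^2-yq^2,\quad A_2=\hat q-\hat\ell,\quad A_3=-\hat\ell,\quad(\Gamma_2,\Gamma_1)=(\hat e,\Gamma).
$$
Let $L=\ln(-q^2/\mu^2-i0)$. The photon vertex gives $(1/\epsilon-L-1)t$ and the self-energy gives $-(1/\epsilon-L+1)t$. Hence
$$
R_{\rm light}=(Z_m-2)\,t+\hat eS_0(q)\,V(A_2,\Gamma,A_1;\Delta)+{\cal B}. \tag{13}
$$

For emission from the heavy quark the tree amplitude is $t=\Gamma S_m(p')\hat e$, and
$$
\ell=xp+yp',\quad\Delta=\ell^2+y(m^2-M^2),\quad A_2=\hat p'-\hat\ell+m,\quad A_3=\hat p_f-\hat\ell+m_f,
$$
with $(\Gamma_2,\Gamma_1)=(\Gamma,\hat e)$. The outgoing quark has $p_f=0$ and $m_f=0$. The three graphs with a corrected vertex or propagator sum to
$$
{\cal V}=V_f\,S_m(p')\hat e+\Gamma S_m(p')\big[V(A_2,\hat e,A_1;\Delta)+\Sigma\,S_m(p')\hat e\big].
$$
Here $V_f$ is $V(A_3,\Gamma,A_2;\Delta)$ evaluated with $\ell=xp_f+yp'$. The mass-subtracted self-energy is
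$$
\Sigma=-\hat p'\Big[\ln\frac{\mu^2}{m^2}+1+G+\frac{1+G}{r^2}\Big]+m\Big[\ln\frac{\mu^2}{m^2}+2+4G\Big],
$$
where
$$
r=\frac Mm,\qquad G=\frac{1-r^2}{r^2}\ln(1-r^2-i0).
$$
The result is
$$
R_{\rm heavy}=Z_m\,t+{\cal V}+{\cal B}. \tag{14}
$$

**Heavy-heavy pair.** Use the definitions for heavy quark emission, now with $p_f=p'$ and $m_f=M$. The infrared divergence lies entirely in $-4p\cdot p'\langle(\ell^2)^{-1-\epsilon}\rangle$. After subtraction this term equals
$$
\Omega=-2p\cdot p'\int_0^1\frac{dz}{P_z^2}\ln\frac{P_z^2}{\mu^2},\qquad P_z=zp+(1-z)p'.
$$
Without the photon one has the usual $b\to c$ vertex [13],
$$
J_{bc}=(Z_m+Z_M+\Omega-2)\Gamma-\Big\langle2\Gamma\ln\frac{\ell^2}{\mu^2}+\frac{\gamma^\alpha A_3\Gamma A_1\gamma_\alpha-4p\cdot p'\,\Gamma}{\ell^2}\Big\rangle . \tag{15}
$$

The weak current of this pair carries no momentum. The two box propagators next to it therefore differ only in their masses, and their relative Feynman parameter can be integrated out. With $N_0=4p\cdot p'(M^2-m^2)\,t$, the value of $N$ at $\ell=0$, we find
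$$
R_{bc}=(Z_m+Z_M+\Omega)\,t+{\cal V}+\frac1{m^2-M^2}\Big\langle\frac{N-N_0}{\ell^2}-\frac N\Delta-\frac{N'}2\ln\frac\Delta{\ell^2}\Big\rangle . \tag{16}
$$

**Light-light pair.** Here $J_{du}=0$, because the loop is scaleless and the counterterms from (6) and (7) cancel. For emission from $d$ the tree amplitude is $t=\hat eS_0(q)\gamma^\nu$. The contributions are:

- photon vertex and self-energy: $-2t$;
- weak vertex: $-(L+1)t+2q^\nu\hat e/q^2$;
- box: $Lt+(q^\nu\hat e-e^\nu\hat q)/q^2$.

Their sum is
$$
R_{du}=-3t+\frac{3q^\nu\hat e-e^\nu\hat q}{q^2}. \tag{17}
$$

Equations (8)–(17) are our main result. They give the full $O(\alpha_s)$ coefficients with no regulator left.

### C. Checks at arbitrary recoil

Equation (17) multiplies the antisymmetric part of $\hat e\hat q\gamma^\nu$ by $1-\alpha_s/\pi$. It multiplies the $e^\nu\hat q$ part by $1-2\alpha_s/3\pi$. These are the known corrections to the polarized and unpolarized Bjorken sum rules [14].

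Differentiating Eqs. (11)–(17) with respect to $\ln\mu$ gives
$$
\frac{dX_s}{d\ln\mu}=-6{\cal T},\qquad\frac{dX_u}{d\ln\mu}=6{\cal T},\qquad\frac{dX_t}{d\ln\mu}=4(\chi-1){\cal T},
$$
where $\chi=w\ln(w+\sqrt{w^2-1})/\sqrt{w^2-1}$. The column $(c,c_8)$ runs with the matrix $-12K_{bu}\,\alpha_s/4\pi$. Combining these,
$$
\frac{d}{d\ln\mu}\begin{pmatrix}{\cal C}\\{\cal C}_8\end{pmatrix}=\frac{\alpha_s}{4\pi}\big[-8+(4\chi+2)K_{bc}\big]\begin{pmatrix}{\cal C}\\{\cal C}_8\end{pmatrix}. \tag{18}
$$
This reproduces all four entries of the anomalous dimension matrix that Ref. [1] computed directly in HQET.

## V. Rates: $\bar B^0\to D^{(*)0}e^+e^-$

### A. General formula

Let $h$ be $4G_FV_{cb}V_{ud}^*/\sqrt2$ times the matrix element of Eq. (1), evaluated with Eqs. (3), (4) and (8). For massless leptons,
$$
\frac{d\Gamma}{dq^2}=\frac{\alpha^2|{\bf p}_D|}{6\pi M_B^2\,q^2}\sum|h|^2 . \tag{19}
$$
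The sum runs over the polarizations of the virtual photon and of the $D^*$.

As an example of the effect of the new form factors, the tree-level singlet term for the $D^0$ is
$$
h=\frac{G_F}{\sqrt2}V_{cb}V_{ud}^*\,c\,\sqrt{M_BM_D}\;\frac{e\cdot p}{m_bm_c}\bigg[\frac{2m_bm_c\,\Xi^\alpha{}_\alpha+q^2(\beta_1-\beta_3)}{m_b^2-m_c^2}-\frac{\beta_1-\beta_3}3\bigg].
$$
It reduces to the amplitude of Ref. [1] when only $\beta_1$ is kept.

### B. Loop integrals at zero recoil

At $v=v'$ the vector $e$ is spatial. The index $\nu$ can lie along $v$, along $e$, or normal to both. We label these cases $v,e,n$, and the scalar vertex $S$. In each case the pair amplitude is a number times the tree amplitude. We call these numbers $\lambda$, $\eta$ and $\zeta$ for $R_{\rm light}$, $R_{\rm heavy}$ and $R_{bc}$.

Set $m=\mu=1$, $\delta=1-r$ and $\omega=v\cdot k$. The denominators are
$$
D_0=k^2,\quad D_1=k^2+2\omega,\quad D_l=k^2+2\delta\omega+\delta^2,\quad D_f=k^2+2r\omega,\quad D_h=D_f+r^2-1 .
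$$
Besides $G$ and $L=\ln\delta^2-i\pi$, we need
$$
Y=-2-\int_0^1dx\,\ln[1-x(1-x)\delta^2-i0],\qquad j=\frac{r\ln r^2}\delta .
$$
For $\delta^2<4$ one has $Y=-2\sqrt{4/\delta^2-1}\,\arcsin(|\delta|/2)$.

The two-point integrals over $D_0D_1$, $D_0D_l$, $D_1D_l$, $D_0D_h$, $D_1D_h$, $D_1D_f$ and $D_0D_f$ equal $1/\epsilon+2$ plus $0$, $-L$, $G$, $G$, $Y$, $j$ and $-\ln r^2$, respectively. We abbreviate
$$
g=\frac{1+G}r,\quad f=\frac{r-g}{1-r^2},\quad W=L+G,\quad U=L-\frac{rG}\delta,\quad I=\frac{rG+\delta Y}{1-r^2}.
$$

After averaging over the direction of $\bf k$, the box numerators are polynomials in $\omega$ and $k^2$. For light quark emission the numerator is $\hat e\hat v\Gamma\,N_l$, with
$$
N_l=2\delta\omega+\tfrac43\omega^2+\tfrac23k^2+n_l .
$$
For heavy quark emission it is $\Gamma\hat e\,N_h$, with $N_h=2\delta\omega+n_h$. For the pair $bc$ it is $\Gamma\hat e\,N_f$, with
$$
N_f=N_h+2r\big[2\delta-(1+r)\omega-\tfrac23\omega^2-\tfrac13k^2\big].
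$$
The vertex-dependent parts are:

| | $n_l$ | $n_h$ |
|---|---|---|
| $S$ | $0$ | $\frac43(\omega^2-k^2)$ |
| $v$ | $\frac83\omega^3+\frac43\delta\omega^2-\frac23k^2(\omega-\delta)$ | $-\frac83\omega^3-\frac43(3+r)\omega^2+\frac23k^2(\omega+3-r)$ |
| $e$ | $-\frac83\omega^3-4\delta\omega^2+\frac23k^2(\omega+3\delta)$ | $\frac83\omega^3+\frac43(3r-1)\omega^2-\frac23k^2(\omega-5+3r)$ |
| $n$ | $\frac43\delta\omega^2+\frac23k^2(3\omega+\delta)$ | $-\frac43(1+r)\omega^2-\frac23k^2(3\omega+1+r)$ |

The identities
$$
2\omega=D_1-D_0,\qquad\delta^2=D_l-\delta D_1-rD_0,\qquad r^2-1=D_h-rD_1-\delta D_0=D_h-D_f
$$
reduce the boxes to integrals with a single Feynman parameter. Their subtracted values are:

| Numerator | over $D_0^2D_1D_l$ | over $D_0^2D_1D_h$ | over $D_0D_1D_hD_f$ |
|---|---|---|---|
| $1$ | | | $\frac{I+(2+j/r)/(2r)}{1-r^2}$ |
| $\omega$ | $\frac{L-\delta U}{2\delta^2}$ | $\frac{2+2rf+\delta(G-Y)}{2(1-r^2)}$ | $\frac{G-Y+j/r}{2(1-r^2)}$ |
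| $\omega^2$ | $\frac W4-\frac1{2\delta}$ | $\frac f2-\frac{G-Y}4$ | $\frac{g-G+Y-j/(1+r)}{4\delta}$ |
| $\omega^3$ | $\frac{2-(1+\delta)W+g}8$ | $\frac{2+(1+r)(G-Y)-g-3g/r}8$ | $\frac{\delta(g/r-G)+2rj/(1+r)-2-(1+r)Y}{8\delta}$ |
| $k^2$ | $\frac U\delta$ | $I$ | $\frac{Y-j}{1-r^2}$ |
| $k^2\omega$ | $-\frac W2$ | $\frac{G-Y}2$ | $-\frac{1+Y-rj/(1+r)}{2\delta}$ |

The weak-vertex triangles, relative to the tree amplitude, are as follows, with $u_0=2(rG+\delta j)/(1+r)$:

| | $V_l$ | $V_h$ | $V_{bc}$ |
|---|---|---|---|
| $S$ | $9-(1+2\delta)W+2U+4G$ | $9+4G+(2+4r)f$ | |
| $v$ | $1-W+2U+G+g$ | $-1+G+\frac{3g}r-(4+2r)f$ | $1+G-\frac gr-2g+\frac{2j}{1+r}-u_0$ |
| $e,n$ | $\frac13-(1+\frac23\delta)W+2U+G-\frac g3$ | $1+G-\frac gr+2rf$ | $1+\frac53G+\frac g{3r}-\frac{2rj}{3(1+r)}-u_0$ |

The photon vertex and self-energy on a heavy leg together give
$$
\rho=-\tfrac23(1+g)+\tfrac23r(G-Y)-2G-\frac{2\delta Y}{1+r}.
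$$

The graphs combine as
$$
\begin{aligned}
\lambda&=-4+V_l+\delta\textstyle\int N_l,\\
\eta&=-2+\rho+V_h-(1+r)\textstyle\int N_h,\\
\zeta&=-4+3\ln r+\rho+V_{bc}-(1+r)\textstyle\int N_f .
\end{aligned}
$$
Inserting the table entries gives
$$
\begin{aligned}
\lambda_S&=\tfrac13(13+8rU+4G),\\
\lambda_v&=-4+\tfrac13(8U+4g),\\
\lambda_e&=\tfrac13\big[-8-4r+2(4+r-r^2)U-2\delta G-2g\big],\\
\lambda_n&=\tfrac13\big[-15+2r+(4+3r+r^2)U-(3+r)G-g\big],
\end{aligned}\tag{20}
$$
$$
\begin{aligned}
\eta_S&=3-2g+2rG+\frac{2r\delta}{1+r}Y,\\
\eta_v&=-4-2G+\frac{2g}r-\frac{2\delta}{1+r}Y,\\
\eta_e&=\tfrac43(r-2)-\tfrac23(1-r^2)G-\Big(\frac{2r^2}3+\frac4{1+r}\Big)Y,\\
\eta_n&=-5-\tfrac23r-\Big(\frac43+\frac1r\Big)g-\frac{8-4r+r^2}3G+\delta\Big(\frac{3-r}3-\frac2{1+r}\Big)Y,
\end{aligned}\tag{21}
$$
$$
\begin{aligned}
\zeta_v&=-8+\frac{4(2+j)}{3\delta}-2Y-\tfrac23G-\tfrac23\Big(2+\frac1r\Big)g-\Big(\frac3{2r}+\frac56-\frac{2r}{1+r}\Big)j,\\
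\zeta_e&=-\tfrac{22}3-\tfrac23\big[g+(2+r)G+(2-r)Y\big]+\frac{8(j-Y)}{3\delta}-\Big(\frac3{2r}+\frac{13}6-\frac{10r}{3(1+r)}\Big)j,\\
\zeta_n&=-\tfrac{22}3+\frac\delta3\Big(\frac gr-G\Big)-\Big(1+\frac r3\Big)Y-\Big(\frac3{2r}+\frac72-\frac{10r}{3(1+r)}\Big)j .
\end{aligned}\tag{22}
$$

These functions pass five checks that were not used in deriving them.

1. The Ward identity of the weak current requires $r\lambda_v=\lambda_S-7+4\delta$ and $r\eta_v+\eta_S=3-4r$. The $7$ consists of $3$ from the scheme (6) and $4$ from the relation between pole and $\overline{\rm MS}$ masses. Both identities hold.
2. As $r\to1$, spin symmetry requires each $\lambda$ minus the corresponding constant in Eq. (11) to be the same. All four differences tend to $\frac83U-\frac23$.
3. As $r\to\infty$, the amplitude must factor into Eq. (17) followed by the matching (11). This predicts $(-4,-4,-7)$ for the $(v,e,n)$ components of both $\lambda$ and $\eta$, as found.
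4. As $r\to0$, matching in two steps requires $\zeta\to\eta-4-3\ln r$. This holds for all three components.
5. As $r\to1$, the soft photon theorem fixes $\zeta$ from the one-loop axial charge and anomalous magnetic moment. It gives $(-2,0,2)$, which agrees with Eq. (22).

### C. The zero-recoil amplitude

In two-component notation the bare vertex is $1\otimes1-\sigma^i\otimes\sigma^i$. By Eq. (2), emission from leg $k$ inserts $\boldsymbol\sigma\cdot{\bf e}$ on that leg with weight $a_k/(m_b-m_c)$, where
$$
a_d=Q_d,\qquad a_u=-Q_u,\qquad a_{b,c}=Q_{b,c}\,\frac{m_b-m_c}{m_b+m_c}.
$$
Define
$$
E_1=\boldsymbol\sigma\cdot{\bf e}\otimes1,\qquad E_2=1\otimes\boldsymbol\sigma\cdot{\bf e},\qquad E_3=i\varepsilon^{ijk}e^i\sigma^j\otimes\sigma^k .
$$
By Eq. (3), their $\bar B\to D^*$ matrix elements are in the proportion $\xi_0:\xi_1:-2\xi_1$.

Split the tree structure of each leg into its $(v,e,n)$ parts. In the original ordering, and in the ordering $(\bar cb)(\bar du)$, these are
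$$
\begin{aligned}
{\bf O}_{b,d}&=(E_2,-E_1,\pm E_3),&{\bf O}_{c,u}&=(E_1,-E_2,\pm E_3),\\
{\bf O}'_{b,c}&=(E_1',-E_2',\mp E_3'),&{\bf O}'_{d,u}&=(E_2',-E_1',\mp E_3').
\end{aligned}
$$
The upper sign goes with the first label. The Fierz identity gives $E'_{1,2}=\frac12(-E_1-E_2\pm E_3)$ and $E_3'=E_1-E_2$.

Let $O_k$ be the sum of the three entries of ${\bf O}_k$. Unbarred functions are evaluated at $r=m_c/m_b$ and barred ones at $r=m_b/m_c$. In units of $1/(m_b-m_c)$ we have ${\cal T}=\sum_ka_kO_k$, and Eq. (9) becomes
$$
\begin{aligned}
X_s&=a_b\boldsymbol\eta\cdot{\bf O}_b+a_d\boldsymbol\lambda\cdot{\bf O}_d+a_c\bar{\boldsymbol\eta}\cdot{\bf O}_c+a_u\bar{\boldsymbol\lambda}\cdot{\bf O}_u-(2,4,4)\cdot\textstyle\sum_ka_k{\bf O}_k+3L_\mu{\cal T},\\
X_t&=a_b\boldsymbol\zeta\cdot{\bf O}'_b+a_c\bar{\boldsymbol\zeta}\cdot{\bf O}'_c+(3\varphi-6,\;3\varphi-10,\;3\varphi-11)\cdot(a_d{\bf O}'_d+a_u{\bf O}'_u),\\
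X_u&=a_b\eta_SO_b+a_u\lambda_SO_u+a_c\bar\eta_SO_c+a_d\bar\lambda_SO_d+(5-3L_\mu){\cal T}.
\end{aligned}\tag{23}
$$
Here $L_\mu=\ln(m_bm_c/\mu^2)$ and $\varphi=\frac{m_b+m_c}{m_b-m_c}\ln\frac{m_b}{m_c}$. The last triple in $X_t$ is the sum of $(0,-2,-3)$ from Eq. (17) and the known zero-recoil vertex $(3\varphi-6,\,3\varphi-8,\,3\varphi-8)$ [13].

The amplitude has the form
$$
h=\frac{G_F}{\sqrt2}V_{cb}V_{ud}^*\,\frac{F^2\sqrt{M_BM_{D^*}}}{m_b-m_c}\;{\bf e}\cdot\boldsymbol\varepsilon^*\,{\cal A},\qquad
{\cal A}=A_0\xi_0+A_1\xi_1+A_{0,8}\xi_{0,8}+A_{1,8}\xi_{1,8}, \tag{24}
$$
where the $A$'s follow from Eqs. (8) and (23), and the $\xi$'s from Eq. (5). Near the endpoint, Eq. (19) gives
$$
\frac{d\Gamma}{dq^2}\to\frac{\alpha^2G_F^2|V_{cb}V_{ud}|^2F^4M_{D^*}|{\bf p}_D|}{4\pi M_B\,q^2(m_b-m_c)^2}\,|{\cal A}|^2 . \tag{25}
$$

### D. Numerical values

The numbers below come from direct substitution in the closed formulas. For $m_b=4.8$ GeV, $m_c/m_b=0.3$ and $L_\mu=0$, the coefficients of $\xi_0$ and $\xi_1$ are:

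| | ${\cal T}$ | $X_s$ | $X_t$ | $X_u$ |
|---|---|---|---|---|
| $\xi_0$ | $0.205$ | $3.22-6.62i$ | $4.18-0.68i$ | $-6.93+9.88i$ |
| $\xi_1$ | $-2.564$ | $25.29+6.51i$ | $7.16+5.31i$ | $4.62-22.94i$ |

We match at two scales, with the next-to-leading-log Wilson coefficients of Ref. [5]:

- At $\mu_0=2.1$ GeV we use $(c,c_8,\alpha_s)=(0.084,\,2.274,\,0.29)$.
- At $\mu_0=4.2$ GeV we use $(c,c_8,\alpha_s)=(0.170,\,2.162,\,0.224)$.

We then run to 1.5 GeV with Eq. (18), using four flavors and $\alpha_s(1.5\ {\rm GeV})=0.35$:

| $\mu_0$ | $A_0$, tree matching | $A_0$ | $A_1$ | $A_{0,8}$ | $A_{1,8}$ |
|---|---|---|---|---|---|
| 2.1 GeV | $0.011$ | $0.165-0.156i$ | $-0.10+0.38i$ | $0.58+0.18i$ | $-5.50-0.10i$ |
| 4.2 GeV | $0.025$ | $0.146-0.150i$ | $-0.06+0.33i$ | $0.56+0.13i$ | $-5.56-0.06i$ |

With tree-level matching $A_0$ changes by more than a factor of two between these scales. With one-loop matching its magnitude is about ten times larger, and it changes by 8%.

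The large correction reflects two separate suppressions of the tree term. The coefficient $c$ is small, and the four emissions nearly cancel in ${\cal T}$. The one-loop term has neither suppression. It is effectively the leading term, so we expect higher orders to change it by a relative amount of order $\alpha_s$, which is more than the scale variation suggests.

Sum rules give $\tilde B_i=1$ and $\tilde\epsilon_i=0$ at 1.5 GeV, within errors of about $0.03$ [9]. Keeping the terms most sensitive to these errors,
$$
{\cal A}\simeq0.16-0.15i+1.8\,\tilde\epsilon_1-1.3\,\tilde\epsilon_2 . \tag{26}
$$
Independent errors of $0.03$ move the real part by $0.07$ and hardly affect the imaginary part. For $F=0.42\ {\rm GeV}^{3/2}$ and $|V_{cb}V_{ud}|=0.04$, Eq. (25) gives
$$
\frac{d\,{\rm Br}}{dq^2}\approx1\times10^{-11}\ {\rm GeV}^{-2}\times\frac{|{\bf p}_D|}{\rm GeV}.
$$

These are leading-power values, and $1/m_c$ corrections may be sizable. The endpoint, $q^2=10.7\ {\rm GeV}^2$, also lies between the $J/\psi$ and the $\psi(2S)$, where the $c\bar c$ cut in $\bar Y$ is meaningful only on average. The terms containing $\bar Y$ contribute about $0.03$ to $A_0$, so they are not the source of the enhancement. The tree-level cancellation is special to this helicity amplitude near the endpoint, and the factor of ten should not be applied to the integrated rates.

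## VI. Conclusions

We have computed the one-loop coefficients of the operator expansion for $\bar B^0\to D^{(*)0}e^+e^-$ at all hard $q^2$. Color conservation and Fierz rearrangement reduce the calculation to a few two-quark amplitudes. At zero recoil these are elementary functions.

The matrix elements involve four real form factors for each color structure. At zero recoil they are fixed by the lifetime bag parameters, so the leading-power $D^*$ amplitude there contains no new hadronic quantity. That amplitude is dominated by the hard gluon term and has a large phase.

Three things remain to be done. A full next-to-leading-log summation below the heavy masses needs the two-loop HQET anomalous dimension, which affects our result at order $\alpha_s^2\ln(\mu_0/1.5\ {\rm GeV})$. Power corrections have not been computed. Finally, new branching fractions for the range studied by LHCb require a numerical evaluation of Eqs. (12)–(16) and the form factors at $w>1$, neither of which is attempted here.
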